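\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rank}{\mathrm{rk}\,}
\newcommand{\Snk}{{\mathcal S}_{2n,K}^k}
\newcommand{\MS}{{\mathcal M}{\mathcal S}(2n,K)}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Symplectic Brill--Noether loci via Hecke modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The locus $\Snk$ consists of the stable bundles of rank $2n$ over a curve which have a symplectic form with values in the canonical bundle and at least $k$ independent sections. Bajravani and Hitching proved that for $k$ in an explicit range it is nonempty, and that over a general curve it has a generically smooth component of the expected dimension. We give a short proof of their theorem, in a slightly larger range. It rests on a single operation, the symplectic Hecke modification, which removes one section at a time and turns a direct sum of line bundles into a stable bundle. As an application, we recover their superabundant components of $B^k_{2n,2n(g-1)}$ and obtain such components in lower genus.
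\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g \ge 2$, with canonical bundle $K$. Write $B^k_{r,d}$ for the \textsl{Brill--Noether locus} of stable bundles of rank $r$ and degree $d$ having at least $k$ independent sections. Its expected dimension is
\[ \beta^k_{r,d} \ := \ r^2(g-1) + 1 - k(k-d+r(g-1)) . \]
For the classical case $r=1$, we refer to \cite{ACGH}.

A vector bundle $W$ will be called \textsl{symplectic} if it is equipped with a nondegenerate skewsymmetric form $\omega \colon W \otimes W \to K$. The symplectic bundles of rank $2n$ which are stable as vector bundles have a moduli space $\MS$, containing the \textsl{symplectic Brill--Noether loci}
\[ \Snk \ := \ \{ W \in \MS : h^0(C,W) \ge k \} . \]
As Mukai observed \cite[Remark 4.6]{Muk}, these have expected codimension $\frac12 k(k+1)$. The main existence theorem for them is due to Bajravani and Hitching \cite[Theorem B]{BH}. It is formulated in terms of the number
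\[ k_0 \ := \ \max \{ k \ge 0 : \dim B^k_{1,g-1} \ge 1 \} . \]
Classical Brill--Noether theory gives $k_0 \ge \lfloor \sqrt{g-1} \rfloor$, with equality for a Petri curve. The purpose of this note is to give a simple proof of their theorem, in the following form.

\begin{mainthm} \label{MainA} Let $C$ be a curve of genus $g \ge 2$. Suppose $n \ge 1$ and $1 \le k \le 2nk_0 - 1$.
\begin{enumerate}
\item[(a)] (Theorem \ref{Nonempty}) The locus $\Snk$ is nonempty. It contains a bundle with exactly $k$ independent sections.
\item[(b)] (Theorem \ref{Smooth}) If $C$ is general, then $\Snk$ has a generically smooth component of codimension $\frac12 k(k+1)$ in $\MS$.
\end{enumerate}
\end{mainthm}

\noindent In \cite{BH}, the hypotheses are $g \ge 3$ and $k \le 2nk_0 - 3$. In rank two, better bounds are known for a general curve; see \cite{TiB04} and \cite{LNP}.

The bundles used in \cite{BH} are extensions of $K \otimes E^*$ by $E$, where $E$ is one of Mercat's elementary transformations of a sum of line bundles \cite{Mer}, and the extension class lies on a secant line to a model of $\PP E$. Their stability is proven rank by rank, using an inductive study of the subbundles of $K \otimes E^*$ and a geometric criterion for lifting subsheaves. Smoothness for smaller $k$ is then deduced from a partial desingularisation of $\Snk$.

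We keep Mercat's idea of modifying a sum of line bundles, but apply it directly to the symplectic bundle
\[ V \ = \ \bigoplus_{i=1}^n \left( L_i \oplus KL_i^{-1} \right), \qquad L_i \in B^{k_0}_{1,g-1} , \]
which appears in \cite[{\S} 4.3]{BH} as a strictly semistable example. Changing one vector of a symplectic frame at one point of $C$ gives a family $\{ V_t \}$ of symplectic bundles with $V_0 = V$ and $h^0(V_t) = h^0(V) - 1$ for $t \ne 0$. The destabilising subsheaves of $V$ are isolated points of a Quot scheme, and they are not contained in any other $V_t$. Properness then shows that the general $V_t$ is stable, with no distinction of ranks. Repeating the operation gives every smaller value of $k$. As the sections of all these bundles are sections of $V$, their Petri maps are restrictions of that of $V$, and part (b) becomes a question about line bundles. Thus extension spaces, secant varieties and the desingularisation are not required. These arguments occupy {\S\S} \ref{Hecke}--\ref{Smoothness}.

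The families $\{ V_t \}$ are not new. They are the symplectic version, studied in \cite{CCL} and \cite{CHH}, of the Hecke curves of Narasimhan and Ramanan \cite{NR}; the point here is to use one which passes through a split bundle. For products of sections of two different line bundles, we use the same openness argument as \cite[Lemma 7.2]{HHN} and \cite[{\S} 4.4]{BH}. For the symmetric square of a single line bundle, \cite{BH} appeals to Ballico's maximal rank theorem for quadrics \cite{Bal}. We could do the same, but in {\S} \ref{Quadrics} we prove the case needed directly, by Sernesi's method of attaching rational curves \cite{Sern}. Hence, apart from standard facts on moduli spaces and deformations, we assume only the classical theorems in \cite[Chapter V]{ACGH}. No result of \cite{BH} is used.

A component of $B^k_{r,d}$ of dimension greater than $\beta^k_{r,d}$ is called \textsl{superabundant}. In {\S} \ref{Superabundance}, we apply the dimension count of \cite[{\S} 5]{BH} to Theorem \ref{MainA}.

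\begin{mainthm} \label{MainB} (Theorem \ref{Super}) Let $C$ be any curve of genus $g$, and let $n \ge 1$. Suppose that $g = m^2+1$ with $m \ge 4$, or that $g \ge (4n+2)^2+1$. Then $B^{2nk_0-1}_{2n,2n(g-1)}$ has a superabundant component. \end{mainthm}

\noindent The corresponding bounds in \cite[Theorem C]{BH}, which we also recover, are $m \ge 7$ and $g \ge (4n+7)^2+1$. The upper bounds on dimension in \cite[Theorem A]{BH} are independent of these existence results, and are not discussed here.

\subsection*{Notation} We work over an algebraically closed field $\K$ of characteristic zero, and omit the curve from the notation for cohomology. The fibre of a bundle $V$ at $x$ is $V|_x$. A symplectic bundle $V$ satisfies $V \cong K \otimes V^*$, so $\chi(V) = 0$. It is therefore stable if and only if $\chi(F) < 0$ for all subsheaves $F$ with $0 < \rank F < \rank V$.

\section{Symplectic Brill--Noether loci} \label{Background}

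The space $\MS$ is smooth of dimension $n(2n+1)(g-1)$, and \'etale locally it carries a universal family of symplectic bundles (see \cite{Ram} and \cite{Serm}). Its tangent space at $W$ is $H^1(\mathfrak{sp}(W))$, where $\mathfrak{sp}(W)$ is the bundle of endomorphisms $\phi$ for which $\omega(\phi \, \cdot, \cdot)$ is symmetric. Since $\mathfrak{sp}(W) \cong K \otimes (\Sym^2 W)^*$, Serre duality gives
\begin{equation} \label{Tangent} T_W \MS \ \cong \ H^0(\Sym^2 W)^* . \end{equation}
For any bundle $W$, the \textsl{symmetric Petri map} is the multiplication map
\[ \mu_W \colon \Sym^2 H^0(W) \ \to \ H^0(\Sym^2 W) . \]
The following is well known. For completeness we recall the argument, which is due to Mukai \cite{Muk} and modelled on \cite{Mum}.

\begin{proposition} \label{Criterion} \quad
\begin{enumerate}
\item[(a)] Every component of $\Snk$ has codimension at most $\frac12 k(k+1)$.
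\item[(b)] If $W \in \MS$ has $h^0(W) = k$ and $\mu_W$ is injective, then $\Snk$ is smooth of codimension $\frac12 k(k+1)$ at $W$.
\end{enumerate}
\end{proposition}

\begin{proof} (a) Let $W$ vary in a local universal family. Fix an effective divisor $D$ with $H^1(W(D)) = 0 = H^0(W(-D))$ throughout the family. The spaces $H^0(W(D)/W(-D))$ form a vector bundle, on which the sum of the residues of $\omega$ is a nondegenerate skewsymmetric form. The subspaces $H^0(W(D))$ and $H^0(W/W(-D))$ form Lagrangian subbundles, the first by the residue theorem, and they intersect in $H^0(W)$. Locally, choose a Lagrangian complement to both. Then the first subbundle is the graph of a symmetric matrix over the second. This matrix represents the map $H^0(W(D)) \to H^0(W(D)/W)$, so $\Snk$ is the scheme where it has corank at least $k$. In the space of all symmetric matrices, this condition has codimension $\frac12 k(k+1)$, and (a) follows.

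(b) As $h^0(W) = k$, a vector $v \in H^1(\mathfrak{sp}(W))$ is tangent to $\Snk$ if and only if all sections of $W$ extend to first order; that is, $v \cup s = 0$ in $H^1(W) \cong H^0(W)^*$ for all $s \in H^0(W)$. Under (\ref{Tangent}), we have $\langle v \cup s, s' \rangle = \langle v, \mu_W(ss') \rangle$. So $T_W \Snk$ is the annihilator of the image of $\mu_W$, and has codimension $\frac12 k(k+1)$. Together with (a), this proves (b). \end{proof}

\section{Nonemptiness and smoothness}

\subsection{Symplectic Hecke modifications} \label{Hecke}

Let $(V,\omega)$ be a symplectic bundle of rank $2n$. Fix $x \in C$, a uniformiser $z$ at $x$, and a nonzero vector $e \in V|_x$. Choose a frame $e_1, f_1, \ldots, e_n, f_n$ near $x$ which is symplectic for $\omega/dz$ and has $e_1(x) = e$. We define sheaves $V^-$, $V^+$ and $V_t$, for $t \in \K$, of rational sections of $V$. They coincide with $V$ away from $x$. At $x$ they are freely generated by $e_2, f_2, \ldots, e_n, f_n$ together with
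\[ V^- : \ e_1, \ zf_1 ; \qquad V_t : \ e_1, \ f_1 + tz^{-1}e_1 ; \qquad V^+ : \ z^{-1}e_1, \ f_1 . \]
The frame of $V_t$ is again symplectic. Hence the $V_t$ form a family of symplectic bundles over $\bA^1$, with $V_0 = V$. From the frames we read off that $V^-$ is the sheaf of sections $s$ of $V$ with $\omega(e,s(x)) = 0$, that $\omega$ identifies $V^+$ with $K \otimes (V^-)^*$, and that
\begin{equation} \label{Intersection} V_t \subset V^+ \ \hbox{ for all } t, \qquad V_t \cap V = V^- \ \hbox{ for } t \ne 0 . \end{equation}

\begin{lemma} \label{DropOne} Suppose $\omega(e,s(x)) \ne 0$ for some $s \in H^0(V)$. Then for all $t \ne 0$, the space $H^0(V_t)$ is a hyperplane in $H^0(V)$. \end{lemma}

\begin{proof} By hypothesis, $H^0(V^-)$ is a hyperplane in $H^0(V)$. As $\chi(V^+) = 1$, Serre duality gives $h^0(V^+) = 1 + h^0(V^-) = h^0(V)$. Thus every global section of $V^+$ lies in $V$, and $H^0(V_t) = H^0(V^-)$ by (\ref{Intersection}). \end{proof}

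\noindent If $h^0(V) > 0$, the hypothesis of the lemma holds for general $x$ and $e$.

\subsection{The construction} \label{Construction}

\begin{proposition} \label{Stable} Suppose the symplectic bundle $V$ is a direct sum of mutually nonisomorphic line bundles $M_1, \ldots, M_{2n}$ of degree $g-1$. If $x$ and $e$ are general, then $V_t$ is stable for all but finitely many $t$. \end{proposition}

\begin{proof} For a nonempty proper subset $I$ of $\{1, \ldots, 2n\}$, write $M_I := \bigoplus_{i \in I} M_i$. For $i \ne j$ we have $h^0(KM_iM_j^{-1}) = g-1 > 0$. Choose $x$ outside the base loci of these line bundles. By Riemann--Roch,
\begin{equation} \label{NoMaps} \Hom(M_i, M_j(x)) \ = \ 0 \quad \hbox{for } i \ne j . \end{equation}
Choose $e$ neither contained in nor orthogonal to any $M_I|_x$.

Let $Q$ be the scheme of subsheaves $F \subset V^+$ with $0 < \rank F < 2n$ and $\chi(F) = 0$. It is a finite union of Quot schemes, so it is projective. If $V_t$ is not stable, then it contains a member of $Q$: take a proper subbundle with $\chi \ge 0$, and pass to a subsheaf of colength $\chi$.

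The members of $Q$ contained in $V$ are exactly the $M_I$, because the $M_i$ are nonisomorphic simple objects in the abelian category of semistable bundles of slope $g-1$. We claim that each $M_I$ is an isolated point of $Q$. The polar part of a local section of $V^+ \subset V(x)$ is a multiple of $z^{-1}e$. As $e \notin M_I|_x$, it follows that $V^+ \cap M_I(x) = M_I$, so $V^+/M_I$ embeds in $\bigoplus_{j \notin I} M_j(x)$. By (\ref{NoMaps}), the tangent space $T_{M_I} Q = \Hom(M_I, V^+/M_I)$ is zero, as required.

Therefore the complement $Q'$ of the points $M_I$ in $Q$ is still projective, and so
\[ \{ t \in \bA^1 : V_t \hbox{ contains a member of } Q' \} \]
is closed. This set does not contain $0$, so it is finite. Finally, as $e$ is not orthogonal to $M_I|_x$, we have $M_I \not\subset V^-$. By (\ref{Intersection}), no $M_I$ is contained in $V_t$ for $t \ne 0$. \end{proof}

By definition of $k_0$, the set $B^{k_0}_{1,g-1}$ is infinite. It is preserved by the involution $L \mapsto KL^{-1}$, which has finitely many fixed points. So we may choose $L_1, \ldots, L_n \in B^{k_0}_{1,g-1}$ such that the $2n$ summands of
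\begin{equation} \label{DefnV} V \ := \ \bigoplus_{i=1}^n \left( L_i \oplus KL_i^{-1} \right) \end{equation}
are mutually nonisomorphic. The pairings $L_i \otimes KL_i^{-1} \to K$ make $V$ symplectic, and $h^0(V) \ge 2nk_0$.

\begin{theorem} \label{Nonempty} Let $C$ be any curve of genus $g \ge 2$, and let $V$ be as in (\ref{DefnV}). For $0 \le k \le 2nk_0-1$, there is a stable symplectic bundle $W$ with $h^0(W) = k$, which coincides with $V$ away from a finite set and satisfies $H^0(W) \subset H^0(V)$. In particular, $\Snk$ is nonempty. \end{theorem}

\begin{proof} We prove this for $0 \le k \le h^0(V) - 1$, by descending induction. For $k = h^0(V)-1$, a general $V_t$ has the required properties, by Lemma \ref{DropOne} and Proposition \ref{Stable}. Given $W$ with $h^0(W) = k \ge 1$, form the family $\{ W_t \}$ for a general choice of point and vector. As $W_0 = W$ is stable and stability is open, the general $W_t$ is stable. By Lemma \ref{DropOne}, its sections form a hyperplane in $H^0(W)$. \end{proof}

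\subsection{Smoothness} \label{Smoothness}

We recall two classical facts about a general curve $C$, for which see \cite[Chapter V]{ACGH}. By Gieseker's theorem, the Petri map $H^0(L) \otimes H^0(KL^{-1}) \to H^0(K)$ is injective for every line bundle $L$. By this and the Fulton--Lazarsfeld connectedness theorem, $B^k_{1,d}$ is irreducible whenever $\beta^k_{1,d} \ge 1$. We also need the following lemma, which is proven in {\S} \ref{Quadrics}.

\begin{lemma} \label{NoQuadrics} Suppose $m \ge 1$ and $g > m^2$. A general curve of genus $g$ has a line bundle $L$ of degree $g-1$ such that $h^0(L) = m$ and $\mu_L$ is injective. \end{lemma}

Note that injectivity of a multiplication map is an open condition in any family where the spaces of sections being multiplied have constant dimension. Indeed, these spaces then form vector bundles, and linear independence of the products can be detected by evaluation at finitely many points.

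\begin{theorem} \label{Smooth} Let $C$ be a general curve of genus $g \ge 2$. For $1 \le k \le 2nk_0-1$, the locus $\Snk$ has a generically smooth component of codimension $\frac12 k(k+1)$. \end{theorem}

\begin{proof} Here $k_0^2 < g$. Let $B$ be the open subset of $B^{k_0}_{1,g-1}$ where $h^0 = k_0$. It is irreducible, of positive dimension, and invariant under $L \mapsto KL^{-1}$. By Lemma \ref{NoQuadrics}, the map $\mu_L$ is injective for general $L \in B$. The map $H^0(L) \otimes H^0(N) \to H^0(LN)$ is injective when $N = KL^{-1}$, and hence for general $(L,N) \in B \times B$.

Now take $(L_1, \ldots, L_n)$ general in $B^n$, and let $M_1, \ldots, M_{2n}$ be the summands of (\ref{DefnV}). Each $M_i$ is general in $B$. For $i < j$, the pair $(M_i,M_j)$ is either of the form $(L,KL^{-1})$ or general in $B \times B$. Thus all the maps
\[ \Sym^2 H^0(M_i) \to H^0(M_i^2) \quad \hbox{and} \quad H^0(M_i) \otimes H^0(M_j) \to H^0(M_iM_j) \quad (i<j) \]
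are injective, and so is their direct sum $\mu_V$.

Let $W$ be given by Theorem \ref{Nonempty}. Over the open set where $W$ and $V$ coincide, $\mu_W$ is the restriction of $\mu_V$ to $\Sym^2 H^0(W)$. So $\mu_W$ is injective, and Proposition \ref{Criterion} (b) applies. \end{proof}

\subsection{Line bundles without quadratic relations} \label{Quadrics}

Lemma \ref{NoQuadrics} is known. In fact, Teixidor \cite{TiB03} shows that on a general curve $\mu_L$ is injective for every line bundle of degree at most $g+1$; see also \cite{Bal}. The following direct argument makes Theorem \ref{MainA} independent of these results.

\begin{proof}[Proof of Lemma \ref{NoQuadrics}] Let $X$ be a connected nodal curve with dualising sheaf $K_X$. Let $L$ be a line bundle on $X$, and set $N := K_XL^{-1}$. Say that $L$ is \textsl{good of type $(a,b)$} if $h^0(L) = a$ and $h^0(N) = b$, and multiplication of sections is injective on each of
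\[ \Sym^2 H^0(L), \qquad H^0(L) \otimes H^0(N), \qquad \Sym^2 H^0(N) . \]
In this case $N$ is good of type $(b,a)$.

\smallskip
\emph{Step 1. If one fibre $X$ of a family of nodal curves over a variety $T$ has a good line bundle $L$, then all nearby fibres have one of the same type.}

Let $P$ be an \'etale neighbourhood of $L$ in the relative Picard space, carrying a Poincar\'e bundle. It is smooth over $T$. After shrinking $P$, the cohomology of the Poincar\'e bundle is computed by a matrix $A \colon \cO_P^a \to \cO_P^b$ vanishing at $L$. The derivative of $A$ along the fibre of $P \to T$ is the cup product map $H^1(\cO_X) \to \Hom(H^0(L),H^1(L))$. This is dual to multiplication on $H^0(L) \otimes H^0(N)$, so it is surjective. Hence the zero scheme of $A$ is smooth over $T$ near $L$. Its points are line bundles with $h^0 = a$ and $h^1 = b$, and those near $L$ are good. As smooth maps are open, Step 1 follows.

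\smallskip
\emph{Step 2. If a smooth curve $Y$ of genus $\gamma$ has a good line bundle $L$ of type $(a,b)$ with $a \le b$, then some smooth curve of genus $\gamma+b$ has one of type $(a+1,b)$.}

Let $D$ be a sum of $b+1$ general points of $Y$. Then $H^0(L(-D)) = 0$, and $H^0(N(p-D)) = 0$ for each $p \in D$. The latter means that $H^1(L(D-p)) = 0$, so there is a section $\sigma$ of $L(D)$ which vanishes at no point of $D$. Attach $\PP^1$ to $Y$ at the points of $D$, obtaining a nodal curve $X$ of genus $\gamma+b$. Glue $L(D)$ to $\cO_{\PP^1}$ by matching $\sigma$ with $1$ at each node, and call the result $L'$. Then $N' := K_X (L')^{-1}$ restricts to $N$ on $Y$ and to $\cO(b-1)$ on $\PP^1$.

As there are $b+1$ nodes, sections of $L'$ and of $N'$ are determined by their restrictions to $Y$. By construction, $H^0(L') = H^0(L) \oplus \K \sigma$. Since $\chi(L') = \chi(L) + 1$, we obtain $h^0(N') = b$, so $H^0(N') = H^0(N)$. To see that $L'$ is good, it remains to consider relations on $Y$ of the forms
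\[ c\sigma^2 + \sigma s + q = 0 \qquad \hbox{and} \qquad \sigma u + q' = 0 , \]
where $c \in \K$, $s \in H^0(L)$, $u \in H^0(N)$, $q \in \Sym^2 H^0(L)$ and $q' \in H^0(L) \otimes H^0(N)$. View $\sigma$ as a rational section of $L$ with a simple pole at each point of $D$. The double poles show that $c = 0$. The simple poles then show that $s$ and $u$ vanish on $D$, so they are zero. As $L$ is good, $q$ and $q'$ are zero too. Thus $L'$ is good of type $(a+1,b)$, and we apply Step 1 to a smoothing of $X$.

\smallskip
To conclude, take any smooth curve of genus $g - m^2 + 1$. A general point of its theta divisor is good of type $(1,1)$. Applying Step 2, exchanging $L$ and $N$, and applying Step 2 again, we pass from type $(j,j)$ to type $(j+1,j+1)$ and raise the genus by $2j+1$. So we reach type $(m,m)$ in genus $g$. By Step 1 and the irreducibility of the moduli space of curves, a general curve of genus $g$ has a good line bundle of this type. Its degree is $g-1$ by Riemann--Roch. \end{proof}

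\section{Superabundant components} \label{Superabundance}

Write $g - 1 = m^2 + \varepsilon$, where $m := \lfloor \sqrt{g-1} \rfloor$ and $0 \le \varepsilon \le 2m$. Recall that $k_0 \ge m$ for every curve of genus $g$.

\begin{theorem} \label{Super} Let $C$ be any curve of genus $g$, and let $n \ge 1$. Suppose that $\varepsilon = 0$ and $m \ge 4$, or that $m \ge 4n+2$. Then for $2nm-1 \le k \le 2nk_0-1$, the locus $\Snk$ is nonempty and of dimension greater than $\beta^k_{2n,2n(g-1)}$. In particular, $B^k_{2n,2n(g-1)}$ has a superabundant component. \end{theorem}

\begin{proof} By Theorem \ref{Nonempty} and Proposition \ref{Criterion} (a), for $1 \le k \le 2nk_0-1$ the locus $\Snk$ is nonempty and
\[ \dim \Snk - \beta^k_{2n,2n(g-1)} \ \ge \ \tfrac12 k(k-1) - n(2n-1)(g-1) - 1 \ =: \ \delta(k) . \]
The function $\delta$ is increasing for $k \ge 1$, and
\[ \delta(2nm-1) \ = \ n \left( m(m-3) - (2n-1)\varepsilon \right) . \]
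As $\varepsilon \le 2m$, this is positive under either hypothesis. \end{proof}

\begin{remark} Similarly, $\delta(2nm-3) = n \left( m(m-7) - (2n-1)\varepsilon \right) + 5$ is positive if $\varepsilon = 0$ and $m \ge 7$, or if $m \ge 4n+5$. In these cases the conclusion of Theorem \ref{Super} holds for $2nm-3 \le k \le 2nk_0-1$. This contains both parts of \cite[Theorem C]{BH}. \end{remark}

\end{document}
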